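\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\cv}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rigidity of multiply warped Ricci shrinkers over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete gradient shrinking Ricci soliton that is a multiply warped product over a noncompact surface is a direct product if the fibers have total dimension at most four, or if the base and the warping functions share a continuous symmetry. Over a closed surface, no condition on the fibers is needed: the soliton is a direct product or is Einstein, and it is a direct product if there is only one fiber. No curvature bounds are assumed. We then use these results to identify Type-I singularity models of multiply warped Ricci flows as generalized cylinders.
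\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper has two aims: {\bf (i)} to classify shrinking Ricci solitons that are multiply warped products over a surface, and {\bf (ii)} to identify the singularity models of Ricci flows of the same form. The metrics in question are
\begin{equation}\label{metric}
\mc M=\mc B\times\mc F_1^{n_1}\times\cdots\times\mc F_A^{n_A},\qquad
g=\check g+\sum_{a=1}^A v_a^2\,\hat g_a,
\end{equation}
where $(\mc B,\check g)$ is connected and has no boundary, each $(\mc F_a,\hat g_a)$ is a closed connected Einstein manifold, and each $v_a:\mc B\to(0,\infty)$ is smooth. We write $n:=n_1+\cdots+n_A$. By a \emph{shrinker}, we mean a complete manifold with a function $f$ such that
\begin{equation}\label{soliton}
\Rc[g]+\cv_g^2f=\tfrac12 g.
\end{equation}

Shrinkers model the Type-I singularities of Ricci flow~\cite{EMT11}. Isenberg, Knopf, Ma, and \v Se\v sum~\cite{IKMS25} study flows of the form~\eqref{metric} over closed surfaces in which a single fiber $\mb S^{n_1}$ is crushed. Up to a flat factor, their blow-up limits are warped product shrinkers over a noncompact surface. Their Theorem~1 states that such a shrinker is the cylinder $\mb R^2\times\mb S^2$ if $n_1=2$. For larger $n_1$, they leave the limit unidentified.

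One expects every warped product shrinker over a surface to be a direct product. Two is the largest dimension of the base for which this could be true. Indeed, B\"ohm~\cite{Bohm98} found nontrivial Einstein warped products over $\mb S^3$, and Angenent and Knopf~\cite{AK22} found nontrivial warped product shrinkers over $\mb R^3$. Over closed surfaces, the singly warped Einstein case is due to Kim~\cite{Kim02} and to Case, Shu, and Wei~\cite{CSW11}. Deng and Wang~\cite{DW26} recently classified the shrinkers of cohomogeneity one on $\mb S^4$ and $\mb S^2\times\mb S^2$, which covers rotationally symmetric warped products over $\mb S^2$ with fiber $\mb S^2$.

The expected statement was announced, for one fiber and bounded curvature, in a preprint of Carson~\cite{Car16}, who proposed to adapt the Pohozaev identity of Giga and Kohn~\cite{GK85}. That computation contains a sign error, and the corrected identity has an additional indefinite term; see Remark~\ref{signs}. Our proofs rely on neither~\cite{Car16} nor the classification in~\cite{IKMS25}.

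\subsection{Summary of the main results}

In Section~\ref{sec-open}, we treat noncompact bases.

\begin{theorem}\label{thm-open}
Let $(\mc M,g)$ be a shrinker of the form~\eqref{metric} over a noncompact surface $\mc B$. Suppose that either
\begin{enumerate}[\rm(a)]
\item $n\le4$; or
\item $n$ is arbitrary, and $(\mc B,\check g)$ has a Killing field $\xi\not\equiv0$ with $\xi(v_a)=0$ for all $a$.
\end{enumerate}
Then every $v_a$ is constant, and $(\mc M,g)$ is the direct product of the Euclidean plane and the fibers, each scaled to have Einstein constant $\frac12$.
\end{theorem}

Part (a) contains Theorem~1 of~\cite{IKMS25}. It also covers the fibers $\mb S^3$ and $\mb S^4$, every other Einstein fiber of these dimensions, and two independently warped copies of $\mb S^2$.

In Section~\ref{sec-closed}, we treat closed bases, with any number of fibers of any dimensions.

\begin{theorem}\label{thm-closed}
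Let $(\mc M,g)$ be a shrinker of the form~\eqref{metric} over a closed surface $\mc B$. Then either $g$ is Einstein or every $v_a$ is constant. If $A=1$, then $v_1$ is constant, and $(\mc M,g)$ is the direct product of a round $\mb S^2$ or $\mb{RP}^2$ and the fiber.
\end{theorem}

Thus, for one fiber, the expected statement is settled except when $\mc B$ is noncompact, $n\ge5$, and there is no continuous symmetry. We do not resolve that case. Nor do we decide whether the Einstein alternative in Theorem~\ref{thm-closed} can occur with nonconstant warping functions when $A\ge2$.

In Section~\ref{sec-flow}, we apply these theorems to the flow.

\begin{theorem}\label{thm-flow}
Let $g(t)$, $0\le t<T$, be a Ricci flow of the form~\eqref{metric} over a closed surface $\mc B$, whose fibers are round spheres $\mb S^{n_a}$ with $n_a\ge2$. Assume that it develops a Type-I singularity at $T$, and that $v_2,\dots,v_A$ stay bounded away from zero. Assume also that either $n_1\le4$, or $\check g(0)$ has a nonzero Killing field that annihilates every $v_a(\cdot,0)$.

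Then for every singular point $x$ and every sequence $t_i\nearrow T$, a subsequence of $\big(\mc M,(T-t_i)^{-1}g(t_i),x\big)$ converges smoothly to one of the standard products
\[
\mb R^{2+n-n_1}\times\mb S^{n_1},\qquad \Sigma\times\mb R^{n-n_1}\times\mb S^{n_1},\qquad \Sigma\times\mb R^{n},
\]
where $\Sigma$ is a round $\mb S^2$ or $\mb{RP}^2$. The last two occur only if the rescaled bases converge to a closed surface, in which case $\mc B$ is diffeomorphic to $\Sigma$.
\end{theorem}

Theorem~3 of~\cite{IKMS25} gives conditions on the initial data under which the singularity is Type-I, only the first fiber is crushed, and the limit base is noncompact. Combined with it, Theorem~\ref{thm-flow} extends Corollary~4 of~\cite{IKMS25} from $n_1=2$ to $n_1\le4$, and to every $n_1$ for data with a circle symmetry.

\subsection{Outline of the paper}

In Section~\ref{sec-setup}, we reduce~\eqref{soliton} to equations on the base. The potential becomes an eigenfunction on a weighted surface whose Bakry--\'Emery curvature exceeds $\frac12$ by an amount that measures the warping.

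In Section~\ref{sec-identity}, we derive the divergence identity on which Theorem~\ref{thm-open} rests. It has a sign for $n\le4$ if one uses the measure $e^{-f}\,\mr dA$ on the base, rather than the measure induced from $\mc M$.

In Section~\ref{sec-closed}, we prove Theorem~\ref{thm-closed} by recognizing the potential as an extremal for Futaki's eigenvalue estimate.

In Section~\ref{sec-open}, we prove Theorem~\ref{thm-open}. The volume growth of $\mc M$ does not control the measure $e^{-f}\,\mr dA$ where the fibers are small, so we control it with the Gauss--Bonnet theorem.

In Section~\ref{sec-flow}, we prove Theorem~\ref{thm-flow}. Appendix~\ref{sec-basics} collects the geometric formulas that we need.

\section{The shrinkers under study}\label{sec-setup}

\subsection{Notational conventions}

Undecorated operators and norms, such as $\cv$, $\Delta$, and $|\cdot|$, are those of the \emph{base} $(\mc B,\check g)$. Operators on $\mc M$ carry the subscript $g$. We identify vectors with covectors, and $(\dv T)_j=\cv_iT_{ij}$ for a $2$-tensor $T$. If $\mc B$ is a surface, then $K$ is its Gauss curvature, $\mr dA$ is its area measure, and $T^\circ$ is the trace-free part of a symmetric tensor $T$. Passing to a double cover if necessary, we assume that $\mc B$ is oriented while proving that warping functions are constant.

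We write $\Rc[\hat g_a]=\mu_a\hat g_a$ and define
\[
w_a:=\log v_a,\qquad \psi:=\sum_a n_aw_a,\qquad q:=\sum_a n_a|\cv w_a|^2 .
\]
The metric $g$ is a direct product exactly when $q\equiv0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\cv\psi|^2\le nq,
\end{equation}
with equality at a point only if all the vectors $\cv w_a$ agree there.

\subsection{Reduction to the base}

In this subsection and the next, $\mc B$ may have any dimension.

\begin{lemma}\label{lem-reduce}
A shrinker of the form~\eqref{metric} has a potential $f$ that is a function on $\mc B$ and that satisfies, with $\vp:=f-\psi$,
\begin{align}
\Rc[\check g]+\cv^2\vp&=\tfrac12\check g+\sum_a n_a\,\mr dw_a\ten\mr dw_a,\label{base}\\
\Delta w_a-\lp\cv\vp,\cv w_a\rp&=\mu_ae^{-2w_a}-\tfrac12,\label{fiber}\\
\Delta f-\lp\cv\vp,\cv f\rp&=-f.\label{eigen}
\end{align}
\end{lemma}

\begin{proof}
Let $f_0$ be any potential, and let $f$ be its average over $\mc F_1\times\cdots\times\mc F_A$. We use the formulas of Appendix~\ref{sec-formulas}. Averaging the horizontal part of~\eqref{soliton} gives~\eqref{base}. Tracing its $\mc F_a$ part and averaging gives~\eqref{fiber}, since the Laplacian of $f_0$ along $\mc F_a$ has mean zero. Both $\Rc[g]$ and $\cv^2_gf$ are block diagonal, and their $\mc F_a$ blocks are multiples of $\hat g_a$. So these two equations say that $f$ is again a potential.

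On any shrinker, $\Delta_gf-|\cv f|^2+f$ is constant. We make it zero by adding a constant to $f$. Since $\Delta_gf=\Delta f+\lp\cv\psi,\cv f\rp$, this is~\eqref{eigen}.
\end{proof}

From now on, $f$ is this potential. If $\mc B$ is a surface, the trace of~\eqref{base} is
\begin{equation}\label{trace}
2K+\Delta\vp=1+q.
\end{equation}

\subsection{Standard estimates}

Suppose that $\mc B$ is noncompact, and let $r$ be the distance from a fixed point of $\mc B$. The slices $\mc B\times\{y\}$ are totally geodesic and embed in $\mc M$ isometrically as metric spaces. In particular, $\mc B$ is complete.

A shrinker has nonnegative scalar curvature~\cite{Chen09}. Cao and Zhou~\cite{CZ10} proved that its potential is asymptotic to one quarter of the squared distance, up to a linear error, and that its volume growth is at most Euclidean. The volume form of $g$ is $e^\psi$ times that of the unwarped product. Hence there is a constant $C$ such that
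\begin{equation}\label{growth}
\big|f-\tfrac14r^2\big|+|\cv f|\le C(1+r),\qquad\mbox{and}\qquad
\int_{\mc B}(1+r)^k e^{-\vp}<\infty\quad\mbox{for all }k.
\end{equation}

\subsection{Two reductions}

The next lemma is the last step in both classifications.

\begin{lemma}\label{lem-finish}
Let $\mc B$ be a surface, and suppose that $q\,|\cv f|^2\equiv0$ and $f\not\equiv0$. Then $(\mc M,g)$ is a direct product, each fiber has Einstein constant $\frac12$, and the base is the Euclidean plane or a round $\mb S^2$ or $\mb{RP}^2$.
\end{lemma}

\begin{proof}
On the open set $\{q>0\}$ we have $\cv f=0$, and hence $f=0$ by~\eqref{eigen}. By unique continuation for~\eqref{eigen} (see~\cite{Aro57}), this set is empty. So each $v_a$ is constant, and $v_a^2=2\mu_a$ by~\eqref{fiber}. By~\eqref{base}, the base is a complete two-dimensional shrinker, and the surfaces listed are the only such shrinkers~\cite{BM15}.
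\end{proof}

We also need the case of a one-dimensional base. For one spherical fiber, it is due to Kotschwar~\cite{Kot08}. The device of splitting $f'$ into two pieces appears in \cite[Lemma~3.4]{DW26}.

\begin{lemma}\label{lem-line}
If a shrinker of the form~\eqref{metric} has a one-dimensional base, then every $v_a$ is constant.
\end{lemma}

\begin{proof}
Equation~\eqref{base} reads $\vp''=\frac12+q$. So $\mc B$ is not a circle, and $\mc B=\mb R$. Differentiating~\eqref{eigen}, we find that $u=f'$ satisfies
\begin{equation}\label{ode}
u''-\vp'u'=\big(q-\tfrac12\big)u.
\end{equation}
By~\eqref{growth}, $f$ has a minimum at some point $s_0$. Choose constants $(c_-,c_+)\ne(0,0)$ such that the function $U$ equal to $c_\pm f'$ on $\{\pm(s-s_0)\ge0\}$ has mean zero with respect to $e^{-\vp}\,\mr ds$. Since $f'(s_0)=0$, this function is locally Lipschitz. Testing~\eqref{ode} on each half-line shows that for every smooth compactly supported $\eta$,
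\[
\int\Big\{\big((\eta U)'\big)^2-\tfrac12(\eta U)^2\Big\}e^{-\vp}+\int q\,\eta^2U^2e^{-\vp}=\int(\eta')^2U^2e^{-\vp}.
\]
Because $\vp''\ge\frac12$, the Poincar\'e inequality of~\cite{BL76} bounds the first integral from below by $-\frac12\big(\int\eta Ue^{-\vp}\big)^2/\int e^{-\vp}$. Letting $\eta\nearrow1$ with $\sup|\eta'|\to0$ and using~\eqref{growth}, we obtain $qU^2\equiv0$. As $f$ is unbounded on both half-lines, $q$ vanishes on some open interval. Each $w_a$ is constant there, hence everywhere by uniqueness for the \textsc{ode}~\eqref{fiber}.
\end{proof}

\section{A divergence identity}\label{sec-identity}

In Sections~\ref{sec-identity}--\ref{sec-open}, $\mc B$ is a surface. We define
\[
X:=\cv f,\qquad E:=(\cv^2f)^\circ,\qquad J_{ij}:=\vp_if_j-f_i\vp_j=f_i\psi_j-\psi_if_j .
\]

\begin{lemma}\label{lem-key}
On every shrinker of the form~\eqref{metric} over a surface,
\begin{equation}\label{key}
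\dv(2E+J)=2E(\cv\vp)+qX.
\end{equation}
\end{lemma}

\begin{proof}
Commuting derivatives gives $2\dv E=\cv\Delta f+2KX$. Substituting the gradient of~\eqref{eigen}, we get
\[
2\dv E=\cv^2f(\cv\vp)+\cv^2\vp(X)+(2K-1)X.
\]
Directly from the definition,
\[
\dv J=(\Delta\vp)X+\cv^2f(\cv\vp)-(\Delta f)\cv\vp-\cv^2\vp(X).
\]
The sum of the right-hand sides is $2E(\cv\vp)+(2K+\Delta\vp-1)X$. Now apply~\eqref{trace}.
\end{proof}

We pair~\eqref{key} with $X$, using two different weights. Let
\[
Z_i:=(2E_{ij}+J_{ij})X_j,\qquad
S:=\tfrac12(\mr d\psi\ten\mr df+\mr df\ten\mr d\psi)^\circ .
\]
In two dimensions, one has
\begin{equation}\label{algebra}
|S|^2=\tfrac12|\cv\psi|^2|X|^2,\qquad S(X,X)=\tfrac12\lp\cv\psi,X\rp|X|^2,\qquad \lp Z,X\rp=2E(X,X).
\end{equation}

\begin{corollary}\label{cor-div}
The vector field $Z$ satisfies
\begin{align}
e^{f}\dv\big(e^{-f}Z\big)&=2\big|E-\tfrac12S\big|^2+\big(q-\tfrac14|\cv\psi|^2\big)|X|^2,\label{div-f}\\
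e^{\vp}\dv\big(e^{-\vp}Z\big)&=2|E|^2+q|X|^2-\tfrac12|J|^2.\label{div-phi}
\end{align}
\end{corollary}

\begin{proof}
Since $J$ is antisymmetric and $E$ is trace-free, $\lp 2E+J,\cv^2f\rp=2|E|^2$. So for any function $\chi$, equation~\eqref{key} gives
\[
e^{\chi}\dv\big(e^{-\chi}Z\big)=2|E|^2+q|X|^2+2E(\cv\vp-\cv\chi,X)-J(\cv\chi,X).
\]
For $\chi=\vp$, we have $J(\cv\vp,X)=|\cv\vp|^2|X|^2-\lp\cv\vp,X\rp^2=\frac12|J|^2$, which proves~\eqref{div-phi}. For $\chi=f$, the last term vanishes, and the one before it equals $-2\lp E,S\rp$. Completing the square with~\eqref{algebra} proves~\eqref{div-f}.
\end{proof}

By~\eqref{CS}, the right-hand side of~\eqref{div-f} is nonnegative if $n\le4$. The right-hand side of~\eqref{div-phi} is nonnegative for every $n$ if $J\equiv0$.

\begin{remark}\label{signs}
We record why we do not quote earlier identities. In the proof of \cite[Theorem~2]{Car16}, with $w=w_1$, the horizontal Ricci tensor is entered as $\Rc[\check g]+n(\cv^2w-\mr dw\ten\mr dw)$, whereas it equals $\Rc[\check g]-n(\cv^2w+\mr dw\ten\mr dw)$. After correction, the identity obtained there for a surface reads
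\[
\int_{\mc B}\Big\{|\cv w|^2|\cv\vp|^2+n|\cv w|^4+4n\,\cv^2w(\cv w,\cv w)\Big\}e^{-\vp}\,\mr dA=0.
\]
The last term, which has no sign, is absent from~\cite{Car16}. In the arXiv version of~\cite{IKMS25}, the proof of Lemma~6 identifies $\Delta f-2\lp\cv w,\cv f\rp$ with $\Delta_gf$, which equals $\Delta f+2\lp\cv w,\cv f\rp$. The statement of their Theorem~1 is confirmed by our Theorem~\ref{thm-open}.
\end{remark}

\section{Classifying shrinkers over closed surfaces}\label{sec-closed}

On a closed surface, the term $|J|^2$ in~\eqref{div-phi} can be avoided by working with complex-valued functions. The estimate~\eqref{futaki} below is the Bochner--Kodaira argument that Futaki used for Fano manifolds~\cite[\S2.4]{Fut88}. We include its proof because we need the remainder term.

\begin{proof}[Proof of Theorem~\ref{thm-closed}]
Let $(e_1,e_2)$ be a local oriented orthonormal frame. We denote covariant derivatives in the directions $(e_1-ie_2)/\sqrt2$ and $(e_1+ie_2)/\sqrt2$ by the subscripts $1$ and $\bar1$, respectively, taken in order from left to right. Then
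\[
\Delta u=2u_{\bar11},\qquad u_{\bar1\bar11}-u_{\bar11\bar1}=Ku_{\bar1}.
\]
All integrals in this proof are taken with respect to $e^{-\vp}\,\mr dA$. The operator
\[
Lu:=-u_{\bar11}+\vp_1u_{\bar1}
\]
on complex-valued functions is elliptic and self-adjoint, with $\int(Lu)\bar u=\int|u_{\bar1}|^2$. Its kernel consists of the holomorphic functions, which are constant because $\mc B$ is closed.

Suppose that $Lu=\kappa u$. Differentiating and commuting derivatives, we obtain
\[
\kappa u_{\bar1}=-\big(u_{\bar1\bar11}-\vp_1u_{\bar1\bar1}\big)+\big(K+\tfrac12\Delta\vp\big)u_{\bar1}.
\]
We multiply by $2\,\overline{u_{\bar1}}$, integrate by parts, and use~\eqref{trace} to get
\begin{equation}\label{futaki}
(2\kappa-1)\int|u_{\bar1}|^2=2\int|u_{\bar1\bar1}|^2+\int q\,|u_{\bar1}|^2 .
\end{equation}
Thus every nonzero eigenvalue of $L$ is at least $\frac12$.

If $f\equiv0$, then $g$ is Einstein. Suppose that $f\not\equiv0$. Since $f$ is real, \eqref{eigen} gives
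\[
\int f=0\qquad\mbox{and}\qquad\int|f_{\bar1}|^2=\frac12\int|\cv f|^2=\frac12\int f^2.
\]
So $f$ minimizes the Rayleigh quotient of $L$ on the orthogonal complement of its kernel, and therefore $Lf=\frac12f$. By~\eqref{futaki}, $q|\cv f|^2\equiv0$. By Lemma~\ref{lem-finish}, $g$ is a direct product.

Finally, suppose that $A=1$ and $f\equiv0$. Then~\eqref{base} becomes
\[
\Rc[\check g]-n\,v_1^{-1}\cv^2v_1=\tfrac12\check g.
\]
Every positive solution $v_1$ of this quasi-Einstein equation on a closed surface is constant~\cite[Theorem~1.2]{CSW11}. Hence $K\equiv\frac12$.
\end{proof}

\section{Classifying shrinkers over noncompact surfaces}\label{sec-open}

Throughout this section, $\mc B$ is a noncompact surface. Then $f$ is proper by~\eqref{growth}, and in particular $f\not\equiv0$. We fix a smooth function $\eta:\mb R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$, $\eta=0$ on $[2,\infty)$, and $|\eta'|\le2$, and we put $\eta_k:=\eta(f/k)$. Since $\cv\eta_k$ is parallel to $X$, it follows from~\eqref{algebra} that
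\begin{equation}\label{cutoff}
\big|\lp\cv(\eta_k^2),Z\rp\big|\le\frac8k\,\eta_k\,|E(X,X)|.
\end{equation}

\subsection{Symmetric shrinkers}

\begin{lemma}\label{lem-parallel}
If $J\equiv0$, then $q|X|^2\equiv0$, whatever the value of $n$.
\end{lemma}

\begin{proof}
Multiply~\eqref{div-phi} by $\eta_k^2e^{-\vp}$ and integrate. By~\eqref{cutoff},
\[
\int_{\mc B}\eta_k^2\big(2|E|^2+q|X|^2\big)e^{-\vp}\,\mr dA
\le\int_{\mc B}\Big(\eta_k^2|E|^2+\frac{16}{k^2}|X|^4\Big)e^{-\vp}\,\mr dA.
\]
Absorb the first term on the right, and let $k\to\infty$ using~\eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-open}(b)]
The field $\xi$ lifts to a Killing field of $g$. Taking the Lie derivative of~\eqref{soliton} shows that $\cv^2_g(\xi f)=0$.

If $\xi f$ is constant, then it vanishes, because $f$ attains its minimum. So $\mr df$ and $\mr d\psi$ both annihilate $\xi$, whose zeros are isolated. Hence $J\equiv0$, and Lemmas~\ref{lem-parallel} and~\ref{lem-finish} apply.

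If $\xi f$ is not constant, then its gradient is a nonzero parallel field on $\mc B$, and the $\mc F_a$ block of $\cv^2_g(\xi f)=0$ reads $\lp\cv w_a,\cv(\xi f)\rp=0$. Therefore $\mc M$ splits isometrically as $\mb R\times\mc M'$, where $\mc M'$ has the form~\eqref{metric} over a one-dimensional base. Restricting $f$ to a slice shows that $\mc M'$ is a shrinker. So $q\equiv0$ by Lemma~\ref{lem-line}, and Lemma~\ref{lem-finish} applies.
\end{proof}

\subsection{The area of the base}

To integrate~\eqref{div-f}, we need an estimate that does not involve the volume of the fibers. We obtain it by testing~\eqref{trace} against a function of distance, as Pogorelov~\cite{Pog81} and Castillon~\cite{Cas06} did for stability inequalities on surfaces.

\begin{lemma}\label{lem-area}
If $n\le4$, then
\[
\int_{\mc B}(1+q)\big(1+|X|\big)^4e^{-f}\,\mr dA<\infty.
\]
\end{lemma}

\begin{proof}
Let $\beta:=\frac6{25}$. Since $\beta<\frac14$, it suffices by~\eqref{growth} to prove that $(1+q)e^{-\beta r^2}$ is integrable.

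Equation~\eqref{eigen} says that $\Delta f+\lp\cv\psi,X\rp-|X|^2+f=0$. Adding half of this to~\eqref{trace} gives
\begin{equation}\label{combined}
1+q=2K+\tfrac32\Delta f-\Delta\psi+\tfrac12\lp\cv\psi,X\rp-\tfrac12|X|^2+\tfrac12f.
\end{equation}
For large $\rho$, define $\zeta(r):=(1-r^2/\rho^2)_+^{\beta\rho^2}$. For $r<\rho$, put
\[
u:=1-\frac{r^2}{\rho^2},\qquad m:=-\frac{\zeta'}{\zeta}=\frac{2\beta r}{u},\qquad\mbox{so that}\qquad
\frac{\zeta''}{\zeta}=m^2-m',\qquad m'\le\frac{4\beta}{u^2}.
\]
We multiply~\eqref{combined} by the Lipschitz function $\zeta(r)$, integrate the two Laplacians by parts, and estimate $\int K\zeta\,\mr dA$ by~\eqref{GB}. Writing $\nu=\cv r$, which is a unit vector almost everywhere, we obtain
\[
\int_{r<\rho}\zeta\,\Big\{1+q+2m^2-2m'+\big\lp\cv\psi,m\nu-\tfrac12X\big\rp-\tfrac32m\lp X,\nu\rp+\tfrac12|X|^2-\tfrac12f\Big\}\,\mr dA\le4\pi.
\]
Since $|\cv\psi|\le2\sqrt q$ by~\eqref{CS}, we have
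\begin{align*}
\big\lp\cv\psi,m\nu-\tfrac12X\big\rp-\tfrac32m\lp X,\nu\rp+\tfrac12|X|^2
&\ge-\tfrac34q-\tfrac43\big|m\nu-\tfrac12X\big|^2-\tfrac32m\lp X,\nu\rp+\tfrac12|X|^2\\
&=-\tfrac34q-\tfrac43m^2-\tfrac16m\lp X,\nu\rp+\tfrac16|X|^2\\
&\ge-\tfrac34q-\tfrac{11}8m^2.
\end{align*}
Therefore
\[
\int_{r<\rho}\zeta\,\Big\{1+\frac q4+\frac{\frac52\beta^2r^2-8\beta}{u^2}-\frac f2\Big\}\,\mr dA\le4\pi.
\]
Now $\frac52\beta^2=\frac{18}{125}>\frac18$. So by~\eqref{growth}, there exists $r_0$, independent of $\rho$, such that $\frac52\beta^2r^2-8\beta\ge\max\{\frac12f,0\}$ for $r\ge r_0$. There the expression in braces is at least $1+q/4$. On $\{r\le r_0\}$, it is bounded uniformly in $\rho\ge2r_0$. Hence $\int\zeta\,(1+q)\,\mr dA$ is bounded independently of $\rho$. Since $\zeta\to e^{-\beta r^2}$ as $\rho\to\infty$, Fatou's lemma completes the proof.
\end{proof}

\subsection{Fibers of total dimension at most four}

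\begin{proof}[Proof of Theorem~\ref{thm-open}(a)]
Let $\tilde E:=E-\frac12S$. By~\eqref{algebra},
\[
|E(X,X)|\le|\tilde E|\,|X|^2+\tfrac14|\cv\psi|\,|X|^3.
\]
We multiply~\eqref{div-f} by $\eta_k^2e^{-f}$, integrate, use~\eqref{cutoff}, and absorb one copy of $\eta_k^2|\tilde E|^2$. This gives
\[
\int_{\mc B}\eta_k^2\Big\{|\tilde E|^2+\big(q-\tfrac14|\cv\psi|^2\big)|X|^2\Big\}e^{-f}\,\mr dA
\le\int_{\mc B}\Big(\frac{16}{k^2}|X|^4+\frac2k|\cv\psi|\,|X|^3\Big)e^{-f}\,\mr dA.
\]
Since $|\cv\psi|\le2\sqrt q\le1+q$, the right-hand side tends to zero as $k\to\infty$ by Lemma~\ref{lem-area}. Both terms on the left are nonnegative, so
\begin{equation}\label{equality}
E=\tfrac12S\qquad\mbox{and}\qquad\big(q-\tfrac14|\cv\psi|^2\big)|X|^2=0.
\end{equation}
If $n\le3$, then~\eqref{CS} and~\eqref{equality} give $q|X|^2\equiv0$, and Lemma~\ref{lem-finish} completes the proof.
\medskip

Suppose now that $n=4$. We claim that $J\equiv0$. This is clear where $X=0$, so we work on the open set $\{X\ne0\}$. There equality holds in~\eqref{CS}, so that all the $\cv w_a$ are equal to $Y:=\cv w$, where $w:=w_1$. Thus $\cv\psi=4Y$ and $q=4|Y|^2$, and by~\eqref{equality},
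\[
E=X\ten Y+Y\ten X-\lp X,Y\rp\,\check g,\qquad J=4(X\ten Y-Y\ten X).
\]
In particular, $E(X)=|X|^2Y$ and $E(Y)=|Y|^2X$. Differentiating, we find that
\begin{align*}
\dv E&=(\Delta f)Y+(\Delta w)X,\\
\dv J&=4\big\{(\Delta f)Y-(\Delta w)X+\cv^2w(X)-\cv^2f(Y)\big\}.
\end{align*}
The trace-free part of~\eqref{base} is $4(\cv^2w)^\circ=E-4(Y\ten Y)^\circ$. Hence
\begin{align*}
\dv(2E+J)&=4(\Delta f)Y+4(\cv^2w)^\circ(X)-4E(Y)\\
&=\big(4\Delta f+|X|^2-4\lp X,Y\rp\big)Y-2|Y|^2X.
\end{align*}
On the other hand, $\cv\vp=X-4Y$, so~\eqref{key} gives
\[
\dv(2E+J)=2|X|^2Y-4|Y|^2X.
\]
Comparing the two expressions, we obtain
\[
2|Y|^2X=\big(|X|^2+4\lp X,Y\rp-4\Delta f\big)Y.
\]
So $X$ and $Y$ are linearly dependent, which proves the claim. Lemmas~\ref{lem-parallel} and~\ref{lem-finish} now complete the proof.
\end{proof}

\begin{remark}
The positivity of the warping functions is essential. Away from a set of codimension $n+1$, the shrinker $\mb R\times\mb S^{n+1}$ is a nontrivial warped product over a flat strip with fiber $\mb S^n$. It satisfies all the pointwise identities of Section~\ref{sec-identity}, with $J\not\equiv0$.
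\end{remark}

\section{Singularities of multiply warped flows over closed surfaces}\label{sec-flow}

We use the following result of Enders, M\"uller, and Topping~\cite{EMT11}. Suppose that a Ricci flow on a closed manifold satisfies $\sup(T-t)|\Rm|<\infty$, and that $x$ is a singular point, meaning that the curvature does not stay bounded on any neighborhood of $x$. Then for any $t_i\nearrow T$, a subsequence of $\big(\mc M,(T-t_i)^{-1}g(t_i),x\big)$ converges smoothly to a nonflat shrinker.

\begin{proof}[Proof of Theorem~\ref{thm-flow}]
Pass to such a subsequence, with limit $\mc M_\infty$. Let $\check g_i$ and $v_{a,i}$ be the rescaled base metrics and warping functions, and let $b\in\mc B$ be the projection of $x$. We first show that $\mc M_\infty$ is a warped product, as in~\cite{IKMS25}.

By Shi's estimates, the rescaled curvature tensors and their derivatives of each order are uniformly bounded. The slices $\mc B\times\{y\}$ are totally geodesic, and the splitting of $T\mc M$ is parallel along them. So by Appendix~\ref{sec-formulas}, the Gauss curvature of $\check g_i$ and the tensors $v_{a,i}^{-1}\cv^2v_{a,i}$ are bounded, together with their derivatives of each order. A geodesic loop in a slice is a geodesic loop in $\mc M$, so the injectivity radius of $\check g_i$ at $b$ is bounded from below.

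We normalize the fibers to be unit spheres. At a minimum of $v_{a,i}$, the planes tangent to $\mb S^{n_a}$ have sectional curvature $v_{a,i}^{-2}$. Hence $v_{a,i}\ge c>0$. By the maximum principle, the scale-invariant quantities $|\cv v_a|$ are bounded on $[0,T)$; see \cite[Lemma~9]{IKMS25}.

It follows that, along a further subsequence, $(\mc B,\check g_i,b)$ converges smoothly to a complete surface $\mc B_\infty$, and that one of two things happens for each $a$. Either $v_{a,i}$ converges smoothly to a positive function, or $v_{a,i}(b)\to\infty$ and $v_{a,i}/v_{a,i}(b)\to1$ smoothly on compact sets. In the second case, the fiber becomes a flat direct factor $\mb R^{n_a}$ of the limit. By hypothesis, this happens for every $a\ge2$. Hence $\mc M_\infty$ is isometric either to $\mc B_\infty\times\mb R^n$ or to $\mc K\times\mb R^{n-n_1}$, where $\mc K$ is a warped product over $\mc B_\infty$ with fiber $\mb S^{n_1}$. Restricting the potential to a slice shows that $\mc B_\infty$, respectively $\mc K$, is a shrinker.

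In the first case, $\mc B_\infty$ is a nonflat two-dimensional shrinker, hence a round $\mb S^2$ or $\mb{RP}^2$. In the second case, Theorem~\ref{thm-closed} applies to $\mc K$ if $\mc B_\infty$ is closed, and Theorem~\ref{thm-open}(a) applies if $\mc B_\infty$ is noncompact and $n_1\le4$.

It remains to consider a noncompact $\mc B_\infty$ when the initial data have a Killing field $\xi$. By uniqueness of Ricci flow, $\xi$ is a Killing field of every $\check g_i$ and annihilates every $v_{a,i}$. We multiply it by constants so that $|\xi|+|\cv\xi|=1$ at $b$ with respect to $\check g_i$. A Killing field and its covariant derivative satisfy a linear \textsc{ode} along geodesics whose coefficients are given by the curvature. So a subsequence of these fields converges to a nonzero Killing field on $\mc B_\infty$ that annihilates the warping function of $\mc K$, and Theorem~\ref{thm-open}(b) applies.

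Finally, if $\mc B_\infty$ is closed, then it is diffeomorphic to $\mc B$ by the definition of smooth convergence.
\end{proof}

\appendix

\section{Geometric background}\label{sec-basics}

\subsection{Multiply warped products}\label{sec-formulas}

We recall the standard formulas for the metric~\eqref{metric}; see \cite[Appendix~A]{IKMS25}. Let $g_a=v_a^2\hat g_a$. The Ricci tensor is block diagonal, with
\begin{align*}
\Rc[g]\big|_{\mc B}&=\Rc[\check g]-\sum_an_a\big(\cv^2w_a+\mr dw_a\ten\mr dw_a\big),\\
\Rc[g]\big|_{\mc F_a}&=\big(\mu_ae^{-2w_a}-\Delta w_a-\lp\cv\psi,\cv w_a\rp\big)g_a.
\end{align*}
For any function $u$ on $\mc M$, with $\cv$ denoting differentiation in the base variables,
\[
\cv_g^2u\big|_{\mc B}=\cv^2u,\qquad
\cv_g^2u\big|_{\mc F_a}=\cv^2_{\hat g_a}u+\lp\cv w_a,\cv u\rp\,g_a.
\]
If $u$ is a function on $\mc B$, then the off-diagonal blocks of $\cv^2_gu$ vanish.

A horizontal plane has the same sectional curvature in $\mc M$ as in $\mc B$. A plane spanned by a horizontal unit vector $e$ and a vector tangent to $\mc F_a$ has curvature $-v_a^{-1}\cv^2v_a(e,e)$. If $\mc F_a$ is a unit sphere, a plane tangent to it has curvature $v_a^{-2}(1-|\cv v_a|^2)$.

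\subsection{Total curvature of geodesic balls}

Let $\mc B$ be a complete noncompact oriented surface, and let $r$ be the distance from a point. Let $\ell(t)$ be the length of $\{r=t\}$, which is defined for almost every $t$, and let $G(t)=\int_{\{r<t\}}K\,\mr dA$. Geodesic balls have Euler characteristic at most one. So the inequality of Fiala and Hartman~\cite{Har64}, in the form given by Shiohama and Tanaka (see \cite[Chapter~4]{SST03} and~\cite{Cas06}), says that
\[
\ell'\le2\pi-G\qquad\mbox{in the sense of distributions on }(0,\infty).
\]
Let $\zeta\in C^2[0,\infty)$ be nonincreasing, with compact support. Then $\int K\zeta(r)\,\mr dA=-\int_0^\infty\zeta'G\,\mr dt$. Testing the inequality against $-\zeta'\ge0$, and using $\ell(0+)=0$ and the coarea formula, we obtain
\begin{equation}\label{GB}
\int_{\mc B}K\,\zeta(r)\,\mr dA\le2\pi\zeta(0)-\int_{\mc B}\zeta''(r)\,\mr dA.
\end{equation}

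\end{document}
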